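\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}

\title[Fourier coefficients of generalized bent functions]{The Fourier coefficients of generalized bent functions and a converse to Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Parseval's identity.
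Two value distributions, taken up to $p$-th roots of unity, belong to a vector-valued function on some $\F_p^n$ with $n$ even and to its Fourier transform if and only if they have the same second moment and span the same $\Z[1/p]$-module.
We use this to determine, for every $q$, which numbers are Fourier coefficients of generalized bent functions $(\Z/q\Z)^m\to\Z/q\Z$: in each parity of $m$ for which such functions exist, every solution of the norm equation occurs.
We obtain a similar result for the character values of Hadamard difference sets, and show that every dyadic distribution allowed by Parseval's identity is the normalized Walsh spectrum of a Boolean function.
We also settle, in the negative, the cyclic case of the question of Armario, Egan, Kharaghani and \'O~Cath\'ain, which Li, Ying and Zhang left open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

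Write $\zeta_q=e^{2\pi i/q}$, and let $\mu_q$ be the group of $q$-th roots of unity.
A function $f:(\Z/q\Z)^m\to\Z/q\Z$ is \emph{generalized bent of type $[m,q]$} if all its normalized Fourier coefficients
\[
  \CU_f(v)=q^{-m/2}\sum_{x\in(\Z/q\Z)^m}\zeta_q^{f(x)-v\cdot x}
\]
have absolute value $1$.
The notion is due to Rothaus \cite{Rothaus} for $q=2$ and to Kumar, Scholtz and Welch \cite{KSW} in general.
Its relation to Butson matrices and difference sets is surveyed in \cite{Survey}.

By definition, the coefficients of such a function solve a norm equation.
They lie in
\[
  T_q=\{u\in\Z[\zeta_q,1/q]:u\bar u=1\}
  \quad\text{or}\quad
  T_q'=\{u\in\sqrt q\,\Z[\zeta_q,1/q]:u\bar u=1\},
\]
according as $m$ is even or odd.
Most nonexistence proofs begin by studying these sets, but very few of their elements have been seen in actual functions.
The classical constructions give only roots of unity, and Armario, Egan, Kharaghani and \'O~Cath\'ain \cite[Question~3.8]{AEKO} asked whether this is forced, on every finite abelian group.
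Li, Ying and Zhang \cite{LYZ} showed that it is not.
For $q=2(2^d-1)$, their functions have coefficients that are, up to roots of unity, powers of $2^{-d/2}(1-\sqrt{1-2^d})$.
Examples built from Gauss sums followed in work of Schmidt \cite{Schmidt} and of Ong and Schmidt \cite{OS}.

We show that the norm equation is the only restriction.

\begin{theorem}\label{thm:bent}
  Let $q\ge2$.
  \begin{enumerate}
    \item Let $S\subset T_q$ be finite. For every sufficiently large even $m$, some generalized bent function of type $[m,q]$ has all elements of $S$ among its normalized Fourier coefficients.
    \item Let $u\in T_q$ and $\varepsilon>0$. For every sufficiently large even $m$, some generalized bent function of type $[m,q]$ has a proportion at least $1-\varepsilon$ of its normalized Fourier coefficients in $u\mu_q$.
    \item If a generalized bent function of type $[m_0,q]$ exists for one odd $m_0$, then \textup{(1)} holds for finite subsets of $T_q'$ and all sufficiently large odd $m$.
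  \end{enumerate}
\end{theorem}

The hypothesis of (3) holds when $q\not\equiv2\pmod4$ by \cite{KSW}, and when $q=2(2^d-1)$ with $d\ge3$ odd by \cite{LYZ}.
When it fails, there are no coefficients to describe.

A prime $\ell$ is \emph{self-conjugate} modulo $q$ if $-1$ is a power of $\ell$ modulo the $\ell$-free part of $q$.
Equivalently, complex conjugation fixes the primes of $\Q(\zeta_q)$ above $\ell$.

\begin{corollary}\label{cor:dichotomy}
  The generalized bent functions of all types $[m,q]$, $m\ge1$, have only roots of unity as normalized Fourier coefficients if and only if every prime divisor of $q$ is self-conjugate modulo $q$.
  For any other $q$, their coefficients are dense in the unit circle.
  Every cyclotomic number of absolute value $1$ is such a coefficient for some $q$.
\end{corollary}

The same phenomenon occurs for functions with values $\pm1$, that is, for Hadamard difference sets.
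Here the first normalized character values other than roots of unity were found only recently \cite{Schmidt}; see the discussion in \cite{OS}.

\begin{theorem}\label{thm:hadamard}
  Let $N$ be a positive integer not divisible by the square of any prime $\ell\ge5$, and let $u\in\Q(\zeta_N)$ with $|u|=1$.
  Then there are an abelian group $G$, a Hadamard difference set $\Delta\subset G$ and a nontrivial character $\chi$ with $\chi(\Delta)=u\sqrt{|G|}/2$.
\end{theorem}

Both theorems come from a statement that has nothing to do with bentness, and which is the main result of this paper.
Let $p$ be a prime and $E$ a finite-dimensional complex vector space.
A \emph{$p$-distribution} on $E$ is a finitely supported probability measure $\rho$ that is invariant under $\mu_p$ and has all its weights in $\Z[1/p]$.
Its \emph{span} is the $\Z[1/p]$-module generated by its support, and its \emph{second moment} is
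\[
  \sum_v\rho(v)\,v\otimes v\in E\otimes_\Q E.
\]
The \emph{distribution of a function} $F:\F_p^n\to E$ is the law of $\xi F(x)$ for uniform $(\xi,x)\in\mu_p\times\F_p^n$.
Put $\widehat F(t)=p^{-n/2}\sum_xF(x)\zeta_p^{-t\cdot x}$.

\begin{theorem}[Converse to Parseval's identity]\label{thm:parseval}
  Let $\rho$ and $\nu$ be $p$-distributions on $E$.
  There exist an even $n$ and a function $F:\F_p^n\to E$ such that $F$ has distribution $\rho$ and $\widehat F$ has distribution $\nu$ if and only if $\rho$ and $\nu$ have the same span and the same second moment.
\end{theorem}

When $q$ is a prime power, this describes the spectra of all functions, bent or not.

\begin{corollary}\label{cor:spectra}
  Let $q$ be a power of $p$.
  Let $w_1,\dots,w_r\in\Z[\zeta_q,1/p]$ lie in distinct $\mu_q$-orbits, and let $\lambda_1,\dots,\lambda_r\in\Z[1/p]$ be positive with sum $1$.
  There exist an even $m$ and a function $f:(\Z/q\Z)^m\to\Z/q\Z$ such that, for each $i$, exactly $\lambda_iq^m$ of the $\CU_f(v)$ lie in $w_i\mu_q$, if and only if $\sum_i\lambda_i|w_i|^2=1$.
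\end{corollary}

For example, some Boolean function has $|\CU_f|=0,3,7$ with frequencies $\frac{232}{256}$, $\frac{23}{256}$, $\frac1{256}$.

The groups in these results have large rank.
At the other extreme, the cyclic case of the question in \cite{AEKO} was left open in \cite{LYZ}.
A positive answer would have implied the circulant Hadamard conjecture, which has since been proved in \cite{OpenAI}.
The exceptional moduli of \cite{LYZ} cannot supply a counterexample, because there is no function of type $[1,q]$ with $q\equiv2\pmod4$ \cite{YD}.
The answer is nevertheless negative.

\begin{proposition}\label{prop:cyclic}
  Let $p$ be an odd prime and $q=p(p+1)^2$.
  There is an explicit generalized bent function of type $[1,q]$ for which a proportion $p/(p+1)$ of the normalized Fourier coefficients are not roots of unity.
  For $q=48$, one of them is $(\sqrt2+i)/\sqrt3$.
\end{proposition}

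We give no bound on the dimensions in Theorems~\ref{thm:bent}--\ref{thm:parseval}, and we do not decide which types $[m,q]$ with $m$ odd and $q\equiv2\pmod4$ exist.

To prove Theorem~\ref{thm:parseval}, we first pass from $\rho$ to $\nu$ by a long sequence of Fourier transforms and phase changes.
We then replace the sequence by a single Fourier transform in more variables.
Several ideas are borrowed.
The first step adapts the Jordan--von Neumann characterization of quadratic forms \cite{JvN}, and is close in spirit to exact synthesis of quantum circuits \cite{AGR}.
The chain of variables in Lemma~\ref{lem:collapse} is that of measurement-based quantum computation \cite{RB}.
The removal of adaptive phases in Lemma~\ref{lem:twiddle} is inspired by randomizing polynomials \cite{IK} and by instantaneous nonlocal computation \cite{Speelman}.

Section~\ref{sec:definitions} contains a lifting lemma and the cyclic example.
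Section~\ref{sec:construction} proves Theorem~\ref{thm:parseval} and deduces the remaining results.

\section{Bent functions on abelian groups and the cyclic case}\label{sec:definitions}

\begin{definition}
  For a finite abelian group $G$ and a function $F:G\to\C$, put
  \[
    \widehat F(\chi)=|G|^{-1/2}\sum_{x\in G}F(x)\overline{\chi(x)}.
  \]
  We call $F$ \emph{flat} if $|\widehat F(\chi)|=1$ for every character $\chi$, and \emph{bent} if, in addition, its values are roots of unity.
\end{definition}

Thus $f$ is generalized bent if and only if $\zeta_q^f$ is bent.
A function $F:G\to\{\pm1\}$ is bent if and only if $F^{-1}(-1)$ is a Hadamard difference set.
The product of bent functions in separate variables is bent, and its coefficients are the products of theirs.

The following form of the Maiorana--McFarland construction \cite{McFarland} moves a function to $(\Z/q\Z)^m$.

\begin{lemma}\label{lem:lift}
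  Let $G_0=\prod_{i=1}^k(\Z/d_i\Z)^2$ with all $d_i\mid q$, and let $F_0:G_0\to\mu_q$.
  For every even $m\ge2k$ there is $f:(\Z/q\Z)^m\to\Z/q\Z$ such that each $\mu_q$-orbit in $\C$ contains the same proportion of the $\CU_f(v)$ as of the $\widehat F_0(\chi)$.
\end{lemma}

\begin{proof}
  Adding factors with $d_i=1$, assume $m=2k$.
  In the $i$-th factor $(\Z/q\Z)^2$ of $G=(\Z/q\Z)^m$, take the subgroups $\langle d_i\rangle\times0\subset\langle1\rangle\times\langle q/d_i\rangle$.
  Their products are subgroups $K\subset L$ of $G$ with $L/K\cong G_0$ and $|K|=[G:L]$.
  Choose coset representatives $g_j$ of $L$, and equally many characters $\chi_j$ of $G$ whose restrictions run through the characters of $K$.
  Define $F=\zeta_q^f$ by
  \[
    F(g_j+x)=\chi_j(x)F_0(x+K)\qquad(x\in L).
  \]
  Only the coset with $\chi_j|_K=\chi|_K$ contributes to $\widehat F(\chi)$.
  Since $|G|=|K|^2|G_0|$, we get $\widehat F(\chi)=\overline{\chi(g_j)}\,\widehat F_0(\chi\overline{\chi_j}|_L)$.
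  As $\chi$ varies, $\chi\overline{\chi_j}|_L$ runs uniformly through the characters of $L/K$.
\end{proof}

The cyclic example inserts the negacyclic Paley conference matrix \cite{DGS} into a construction of the same kind.

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}]
  Put $r=p+1$.
  Let $\gamma$ generate $\F_{p^2}^\times$, let $\lambda:\F_{p^2}\to\F_p$ be linear with kernel $\F_p$, and let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$.
  For $y\in\Z$ put
  \[
    a(y)=\eta(\lambda(\gamma^y))\,\zeta_{2r}^y.
  \]
  Since $\gamma^r$ is a nonsquare of $\F_p$, the function $a$ has period $r$.
  It vanishes exactly when $r\mid y$.
  If $r\nmid d$, the linear forms $\lambda(z)$ and $\lambda(\gamma^dz)$ are independent, so
  \[
    \sum_{y\bmod r}a(y+d)\overline{a(y)}
    =\frac{\zeta_{2r}^d}{p-1}\sum_{z\in\F_{p^2}}\eta(\lambda(\gamma^dz))\,\eta(\lambda(z))=0.
  \]
  Hence $S(j)=\sum_{y\bmod r}a(y)\zeta_r^{-jy}$ satisfies $|S(j)|^2=p$ for all $j$.

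  Identify $\Z/q\Z$ with $\Z/p\Z\times\Z/r^2\Z$, and represent the first coordinate by $x\in\{1,\dots,p\}$.
  These integers are also the nonzero residues modulo $r$.
  Define
  \[
    F(x,y)=\begin{cases}
      a(y)\,\zeta_{r^2}^{xy},& r\nmid y,\\
      \zeta_p^{x^2},& r\mid y.
    \end{cases}
  \]
  The values lie in $\mu_q$ because $2r\mid r^2$.

  Consider the character $\zeta_p^{sx}\zeta_{r^2}^{wy}$.
  For fixed $x$, the sum $\sum_{y\bmod r^2}a(y)\zeta_{r^2}^{(x-w)y}$ equals $rS(j)$ if $w=x+rj$, and vanishes if $w\not\equiv x\pmod r$.
  The terms with $r\mid y$ contribute only when $r\mid w$.
  Therefore
  \[
    \widehat F(s,w)=\begin{cases}
      p^{-1/2}\zeta_p^{-sx}S(j),& w=x+rj,\ 1\le x\le p,\\
      p^{-1/2}\sum_x\zeta_p^{x^2-sx},& r\mid w.
    \end{cases}
  \]
  So $F$ is bent, and the coefficients in the second line are roots of unity by Gauss's evaluation.
  Those in the first line are not.
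  Indeed $p$ is unramified in $\Q(\zeta_{2r})$, so $S(j)^2/p$ has odd valuation at each prime above $p$.

  For $p=3$, take $\gamma^2=\gamma+1$ and $\lambda(\gamma)=1$.
  Then $S(0)=\zeta_8+\zeta_8^2-\zeta_8^3=\sqrt2+i$.
\end{proof}

\section{Construction and proof}\label{sec:construction}

Fix a prime $p$ and write $\zeta=\zeta_p$.
We write $W$ for the operator $F\mapsto\widehat F$ on any $\F_p^n$, and $\delta_x$ for the indicator function of a point $x$.

The conditions in Theorem~\ref{thm:parseval} are necessary.
The span of a $p$-distribution is a module over $\Z[\zeta,1/p]$, so for even $n$ the two spans agree by Fourier inversion.
For the second moments, expand
\[
  \sum_{j\in\F_p}\sum_t\zeta^j\widehat F(t)\otimes\zeta^j\widehat F(t)
  =p^{-n}\sum_{x,y}\sum_{j,t}\zeta^{j-t\cdot x}F(x)\otimes\zeta^{j-t\cdot y}F(y).
\]
If $x\ne y$, the pair of exponents is equidistributed in $\F_p^2$ and the inner sum vanishes.
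What remains is $\sum_{j,x}\zeta^jF(x)\otimes\zeta^jF(x)$.

For the converse, let $\rho$ and $\nu$ have the same span $L$ and the same second moment.
Let $\CM$ be the commutative monoid with generators $[v]$, $v\in L$, and relations
\begin{equation}\label{eq:relations}
  [0]=0,\qquad[\zeta v]=[v],\qquad
  \sum_{x\in\F_p^2}[\Phi(x)]=\sum_{t\in\F_p^2}[\widehat\Phi(t)]\quad(\Phi:\F_p^2\to L).
\end{equation}
A finite multiset in $L$ defines an element of $\CM$.
Taking $\Phi=pv\delta_0$ gives $[pv]=p^2[v]$.
Taking $\Phi=\sum_{i=1}^4pv_i\delta_{x_i}$ with distinct $x_i\in\F_p^2$ then gives
\begin{equation}\label{eq:four}
  p^2\sum_{i=1}^4[v_i]=\sum_{t\in\F_p^2}\Bigl[\sum_{i=1}^4\zeta^{-t\cdot x_i}v_i\Bigr].
\end{equation}
Let $A$ be the Grothendieck group of $\CM$, tensored with $\Z[1/p]$.

\begin{lemma}\label{lem:quadratic}
  There is an additive map $\lambda:L\otimes_\Z L\to A$ such that $[v]=\lambda(v\otimes v)$ in $A$ for all $v\in L$.
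\end{lemma}

\begin{proof}
  Fix $v_1,\dots,v_4\in L$ and define $h:\F_p^4\to A$ by $h(a)=[\sum_i\zeta^{a_i}v_i]$.
  Let $\omega$ be a primitive $p$-th root of unity.
  The group $A$ embeds in $A\otimes_\Z\Z[\omega]$, where Fourier inversion is valid because $p$ is invertible.
  We claim that
  \[
    h^*(e)=\sum_ah(a)\otimes\omega^{-e\cdot a}
  \]
  vanishes whenever $e\in\F_p^4$ has at least three nonzero coordinates.

  The function $h$ is invariant under translation by $\mathbf1=(1,1,1,1)$, so $h^*(e)=0$ unless $e\cdot\mathbf1=0$.
  In that case choose a basis $\mathbf1,b,b'$ of $e^\perp$ and put $x_i=-(b_i,b_i')$.
  These four points are distinct, since $x_i=x_j$ would make $e$ a multiple of $\delta_i-\delta_j$.
  Apply \eqref{eq:four} to the vectors $\zeta^{a_i}v_i$.
  It shows that the sum of $h$ over $a+e^\perp$ is $p^3\sum_i[v_i]$, whatever $a$ is.
  This proves the claim.

  Thus $h$ is a sum of functions that each depend on at most two coordinates, and so
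  \[
    \sum_{\epsilon\in\{0,1\}^3}(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}h(\epsilon_1,\epsilon_2,\epsilon_3,0)=0.
  \]
  The element $\zeta-1$ is a unit of $\Z[\zeta,1/p]$.
  Given $u_1,u_2,u_3\in L$, we may therefore take $v_i=u_i/(\zeta-1)$ for $i\le3$ and $v_4=-v_1-v_2-v_3$.
  Then $h(\epsilon,0)=[\sum_i\epsilon_iu_i]$, and the displayed identity says that
  \[
    B(u,v)=[u+v]-[u]-[v]
  \]
  is biadditive.
  Finally,
  \[
    0=\Bigl[\sum_{j=0}^{p-1}\zeta^jv\Bigr]=p[v]+\sum_{0\le i<j<p}B(\zeta^iv,\zeta^jv).
  \]
  So $\lambda(u\otimes v)=-p^{-1}\sum_{i<j}B(\zeta^iu,\zeta^jv)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:cancel}
  There are multisets $X$ and $Y$, both of size $p^a$ with $a\ge2$ even, whose empirical measures are $\rho$ and $\nu$ and which are equal in $\CM$.
\end{lemma}

\begin{proof}
  Start with multisets $X$ and $Y$ of the same $p$-power size that represent $\rho$ and $\nu$.
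  As $L$ is torsion-free, $L\otimes_\Z L$ embeds in $E\otimes_\Q E$.
  The second moments agree, so $X=Y$ in $A$ by Lemma~\ref{lem:quadratic}.
  After multiplying $X$ and $Y$ by a power of $p$, we have $X+Z=Y+Z$ in $\CM$ for some $Z\in\CM$.
  It remains to remove $Z$.

  Consider the set of $v\in L$ such that $[v]$ is a summand, in $\CM$, of some multiple of $X$.
  It contains the support of $\rho$ and is stable under $\zeta$.
  It is stable under division by $p$, since $[v]=p^2[v/p]$.
  It is closed under addition, by the term $t=0$ of \eqref{eq:four} with $v_3=v_4=0$.
  Since $-1=\zeta+\dots+\zeta^{p-1}$, it is a $\Z[1/p]$-module, and hence it is $L$.
  The same holds for $Y$.

  So for some $k$, the element $Z$ is a summand of both $kX$ and $kY$.
  Consequently
  \[
    X+kX=Y+kX,\qquad X+kY=Y+kY.
  \]
  Let $N\ge2k$.
  In a sum of $N$ terms, each equal to $X$ or $Y$, any one term $X$ may be replaced by $Y$, because the other terms include $k$ copies of $X$ or $k$ copies of $Y$.
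  Thus $NX=NY$, and we take for $N$ a suitable power of $p$.
\end{proof}

For even $n$, let $\Gamma_n$ be the group of operators on functions $\F_p^n\to E$ generated by $W$ and by the multiplications by $\zeta^{d(x)}$, where $d:\F_p^n\to\F_p$ is arbitrary.

\begin{lemma}\label{lem:circuit}
  There are an even $n$, an operator $U\in\Gamma_n$ and a function $\Phi:\F_p^n\to E$ such that $\Phi$ has distribution $\rho$ and $U\Phi$ has distribution $\nu$.
\end{lemma}

\begin{proof}
  We first collect some elements of $\Gamma_n$.
  Fix two coordinates $x_1,x_2$, and let $Q$ be multiplication by $\zeta^{x_1x_2}$.
  Then $W^{-1}QW$ is convolution with $p^{-1}\zeta^{-x_1x_2}$ in these two coordinates.
  Hence $H=QW^{-1}QWQ\in\Gamma_n$ acts on them with kernel
  \[
    p^{-1}\zeta^{x_1x_2'+x_2x_1'}.
  \]
  This is the Fourier transform in $(x_1,x_2)$ followed by $(t_1,t_2)\mapsto(-t_2,-t_1)$.
  That substitution commutes with $Q$, so also $H=QH^{-1}QHQ$.

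  In the last formula, replace $Q$ by multiplication by $\zeta^{\epsilon x_1x_2}$, where $\epsilon$ is any $\{0,1\}$-valued function of the other coordinates.
  We obtain an element of $\Gamma_n$ that acts as $H$ on the planes where $\epsilon=1$ and as the identity on the others.

  Now let $n=2c$ with $c$ even, and write points as $(x,y)\in\F_p^c\times\F_p^c$.
  Conjugating multiplications by products of operators $H$, we obtain all the substitutions $(x,y)\mapsto(x,y+b(x))$ and $(x,y)\mapsto(x+b(y),y)$, with $b$ arbitrary.
  For any permutation $\pi$ of $\F_p^c$, three of these give
  \[
    (x,0)\mapsto(x,x)\mapsto(\pi x,x)\mapsto(\pi x,0).
  \]
  So $\Gamma_n$ can permute arbitrarily the values of a function supported on $\F_p^c\times\{0\}$.

  Take $X$, $Y$ and $a$ from Lemma~\ref{lem:cancel}.
  They are joined by a finite chain of multisets, each obtained from the previous one by one relation in \eqref{eq:relations}.
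  Choose an even $c\ge a$ such that all these multisets have size at most $p^c$.
  Pad them with zeros and list them as functions supported on $\F_p^c\times\{0\}$.
  Each step of the chain is now a combination of permutations, a multiplication by powers of $\zeta$, and $H^{\pm1}$ on one plane.
  Thus some $U_0\in\Gamma_{2c}$ takes the function $X_0$, which lists $X$ on $\F_p^a\times\{0\}$ and vanishes elsewhere, to the analogous function $Y_0$.

  Let $H'$ apply $H$ to the last $2c-a$ coordinates, in pairs.
  Let $\Phi$ list $X$ along the first $a$ coordinates and be constant in the others.
  Then $H'\Phi=p^{c-a/2}X_0$.
  So $U=H'^{-1}U_0H'$ takes $\Phi$ to the corresponding function for $Y$.
\end{proof}

We now replace $U$ by a single Fourier transform.

\begin{definition}
  An \emph{inflation} is an operator $\Phi\mapsto\zeta^g\cdot(\Phi\circ\ell)$, where $n$ and $N$ are even, $g:\F_p^N\to\F_p$ is arbitrary, and all fibres of $\ell:\F_p^N\to\F_p^n$ have the same size.
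  For operators $U$ and $T$, we write $U\prec T$ if $TP=P'U$ for some inflations $P$ and $P'$.
\end{definition}

Inflations preserve distributions and are closed under composition.
In particular $\prec$ is transitive.
We write $U\prec W$ if this holds for the Fourier transform in some even dimension.

\begin{lemma}\label{lem:twiddle}
  Let $a$ and $b$ be even, and let $\kappa:\F_p^a\times\F_p^b\to\F_p$ be any function.
  Define
  \[
    (T_\kappa\Phi)(t,s)=p^{-(a+b)/2}\sum_{x\in\F_p^a}\sum_{z\in\F_p^b}\Phi(x,z)\,\zeta^{\kappa(t,z)-t\cdot x-s\cdot z}.
  \]
  Then $T_\kappa\prec W$.
\end{lemma}

\begin{proof}
  Represent $\kappa$ by a polynomial, of degree $d$ in the variables $z$.
  We use induction on $d$ and, for fixed $d$, on the number of monomials of degree $d$ in $z$.
  The integer $a$ is allowed to vary.

  If $d\le1$, then $\kappa=\kappa_0(t)+\kappa_1(t)\cdot z$, and
  \[
    \widehat\Phi(t,s)=\zeta^{-\kappa_0(t)}(T_\kappa\Phi)(t,s+\kappa_1(t)),
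  \]
  as required.

  Let $d\ge2$.
  Split off one monomial of top degree in $z$, writing
  \[
    \kappa=\kappa^\circ+t_{j_1}\cdots t_{j_k}\,z_j\,M(z),
  \]
  where $k\ge0$ and $M$ has degree $d-1$.
  Introduce variables $\alpha,\beta\in\F_p^k$, put $\beta_0=M(z)$, and let $e_1,\dots,e_a$ be the standard basis of $\F_p^a$.
  The formula
  \[
    (P\Phi)(x,\alpha,\beta,z)=\Phi\Bigl(x-\sum_{i=1}^k\alpha_i\beta_{i-1}e_{j_i},\,z\Bigr)\,\zeta^{\alpha\cdot\beta+z_j\beta_k}
  \]
  defines an inflation.
  Take the Fourier transform of $P\Phi$ in $(x,\alpha,\beta)$, with dual variables $(t,\xi,\eta)$.
  The result is the transform of $\Phi$ in $x$, multiplied by
  \[
    p^{-k}\sum_{\alpha,\beta}\zeta^{\sum_i\alpha_i(\beta_i-t_{j_i}\beta_{i-1}-\xi_i)+z_j\beta_k-\eta\cdot\beta}.
  \]
  The sum over $\alpha$ cancels $p^{-k}$ and forces $\beta_i=t_{j_i}\beta_{i-1}+\xi_i$ for all $i$.
  That is,
  \[
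    \beta_i=t_{j_1}\cdots t_{j_i}M(z)+c_i(t,\xi)
  \]
  for certain polynomials $c_i$, with $c_0=0$.
  The multiplier is therefore $\zeta^{t_{j_1}\cdots t_{j_k}z_jM(z)+R}$, where $R=z_jc_k-\eta\cdot\beta$ is a polynomial in $(t,\xi,\eta,z)$ of degree at most $d-1$ in $z$.

  Put $\kappa'=\kappa^\circ-R$, a function on $\F_p^{a+2k}\times\F_p^b$.
  We have shown that
  \[
    (T_{\kappa'}P\Phi)(t,\xi,\eta,s)=(T_\kappa\Phi)(t,s).
  \]
  Hence $T_\kappa\prec T_{\kappa'}$, and $T_{\kappa'}\prec W$ by induction.
\end{proof}

\begin{lemma}\label{lem:collapse}
  Every $U\in\Gamma_n$ satisfies $U\prec W$.
\end{lemma}

\begin{proof}
  Since $W^4=1$, we can write $U=WD_{k-1}W\cdots D_1W$, where $D_i$ is multiplication by $\zeta^{d_i}$.
  Take variables $x_1,\dots,x_k\in\F_p^n$ with duals $t_1,\dots,t_k$, and put $t_0=x_{k+1}=0$.
  For $1\le i<k$ let
  \[
    \kappa_i=d_i(t_i+x_{i+1})-t_{i-1}\cdot(t_i+x_{i+1}).
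  \]
  Define operators $T_i$ on functions of $(x_1,\dots,x_i)$ as follows.
  The operator $T_1$ is $W$.
  The operator $T_{i+1}$ applies $T_i$ to the first $i$ variables, multiplies by $\zeta^{\kappa_i}$, and then takes the Fourier transform in $x_{i+1}$.

  We first show that $T_i\prec W$ for all $i$.
  Suppose that $WP=P'T_i$, where $P'\Psi=\zeta^{g}\cdot(\Psi\circ\ell)$.
  Extend $P$ and $P'$ to inflations $\widetilde P$ and $\widetilde P'$ that leave one more variable $z\in\F_p^n$ untouched.
  With $\kappa(t,z)=\kappa_i(\ell(t),z)$, we have $T_\kappa\widetilde P=\widetilde P'T_{i+1}$.
  So $T_{i+1}\prec T_\kappa\prec W$ by Lemma~\ref{lem:twiddle}.

  It remains to show that $U\prec T_k$.
  Put $\Phi_0=\Phi$ and $\Phi_i=D_iW\Phi_{i-1}$.
  Apply $T_k$ to the inflation
  \[
    \Phi(x_1)\,\zeta^{-\sum_{j\ge1}x_j\cdot x_{j+1}}.
  \]
  We claim that just before the transform in $x_i$, the function equals
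  \[
    \Phi_{i-1}(t_{i-1}+x_i)\,\zeta^{-\sum_{j\ge i}x_j\cdot x_{j+1}}.
  \]
  This is clear for $i=1$.
  The transform in $x_i$ turns it into
  \[
    \zeta^{t_{i-1}\cdot(t_i+x_{i+1})}\,(W\Phi_{i-1})(t_i+x_{i+1})\,\zeta^{-\sum_{j>i}x_j\cdot x_{j+1}},
  \]
  and for $i<k$, multiplication by $\zeta^{\kappa_i}$ gives the claim for $i+1$.
  At the last step we obtain $\zeta^{t_{k-1}\cdot t_k}(U\Phi)(t_k)$, which is an inflation of $U\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parseval}]
  Necessity was shown above.
  For sufficiency, take $U$ and $\Phi$ from Lemma~\ref{lem:circuit}, and inflations with $WP=P'U$ from Lemma~\ref{lem:collapse}.
  Then $F=P\Phi$ has distribution $\rho$, and $\widehat F=P'U\Phi$ has distribution $\nu$.
\end{proof}

We turn to the applications.
In the ring $\Q(\zeta_q)\otimes_\Q\Q(\zeta_q)$, put $\Theta=q^{-1}\sum_{\xi\in\mu_q}\xi\otimes\xi$.
Since $(\zeta_q\otimes\zeta_q)\Theta=\Theta$, we have $(1\otimes w)\Theta=(\bar w\otimes1)\Theta$ for all $w\in\Q(\zeta_q)$.
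Therefore
\begin{equation}\label{eq:moment}
  q^{-1}\sum_{\xi\in\mu_q}\xi w\otimes\xi w=(w\bar w\otimes1)\Theta.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:spectra}]
  Necessity is Parseval's identity.
  Conversely, let $\rho$ be uniform on $\mu_q$, and let $\nu$ spread the mass $\lambda_i$ uniformly over $w_i\mu_q$.
  By \eqref{eq:moment}, both have second moment $\Theta$.
  The span of $\rho$ is $\Z[\zeta_q,1/p]$.
  The span of $\nu$ is an ideal of this ring that contains $\sum_i\lambda_i\bar w_iw_i=1$.
  Now apply Theorem~\ref{thm:parseval} and Lemma~\ref{lem:lift}.
\end{proof}

For groups whose order has several prime factors, we put the other primes into the vector space $E$.

\begin{lemma}\label{lem:core}
  Let $p\mid h$, and let $C$ be a finite abelian group with a bent function $B:C\to\mu_h$.
  Let $\rho_0$ and $\nu_0$ be finitely supported $\mu_p$-invariant probability measures on $\C^C$ with rational weights, the same span and the same second moment.
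  Suppose that $\rho_0$ is supported on $\mu_h$-valued functions and $\nu_0$ on flat functions.

  Then, for some $\theta<1$ arbitrarily close to $1$ and some even $n$, there is a bent function $\F_p^n\times C\to\mu_h$ whose Fourier transform in the first variable, viewed as a map $\F_p^n\to\C^C$, has distribution $\theta\nu_0+(1-\theta)\beta$.
  Here $\beta$ is uniform on $\mu_pB$.
\end{lemma}

\begin{proof}
  Choose $\theta\in\Z[1/p]\cap(0,1)$ with numerator divisible by the denominators of all weights of $\rho_0$ and $\nu_0$.
  Such numbers are dense in $(0,1)$.
  Then $\theta\rho_0+(1-\theta)\beta$ and $\theta\nu_0+(1-\theta)\beta$ are $p$-distributions with the same span and second moment.
  Theorem~\ref{thm:parseval} gives $F:\F_p^n\to\mu_h^C$ such that every $\widehat F(t)$ is a flat function on $C$.
  This says that $F$ is bent on $\F_p^n\times C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bent}]
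  Put $\CO=\Z[\zeta_q]$ and fix a prime $p\mid q$.
  Let $d$ be the product of the primes $\ell\ne p$ that divide $q$ and are not self-conjugate modulo $q$.
  An element of $T_q$ has valuation $0$ at every prime fixed by complex conjugation, so $T_q\subset\CO[1/(pd)]$.
  Moreover $d\CO=\fa\bar\fa$ with $\fa$ and $\bar\fa$ coprime.

  Let $u_1,\dots,u_s\in T_q$, with repetitions allowed.
  Choose a positive multiple $k$ of the class number of $\Q(\zeta_q)$ such that all $d^ku_i$ lie in $\CO[1/p]$.
  Write $\fa^k=(\pi)$, and append $u_{s+1}=\pi/\bar\pi$ and $u_{s+2}=\bar\pi/\pi$ to the list.
  Then $d^ku_{s+1}$ and $d^ku_{s+2}$ generate the coprime ideals $\fa^{2k}$ and $\bar\fa^{2k}$.

  Let $C=(\Z/d\Z)^{2k}$, with the bent function $B(x,y)=\zeta_d^{x\cdot y}$.
  Let $\rho_0$ be uniform on $\mu_q^C$.
  Let $\nu_0$ be the law of
  \[
    \xi\,d^ku_i\,\delta_c
    \qquad(\xi\in\mu_q,\ 1\le i\le s+2,\ c\in C),
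  \]
  with $\xi$, $i$ and $c$ uniform and independent.
  This function has all its Fourier coefficients in $u_i\mu_q$, so it is flat.

  Under $\rho_0$, the coordinates are independent with mean zero.
  The second moment of $\rho_0$ is thus the sum over $c\in C$ of a copy of $\Theta$ in the coordinate pair $(c,c)$.
  By \eqref{eq:moment} and $|C|=d^{2k}$, the same holds for $\nu_0$.
  Both spans are $\CO[1/p]^C$.
  For $\nu_0$ this follows from the coprimality above.
  For $\rho_0$ it follows because $(1-\zeta_p)\delta_c$ is a difference of two elements of $\mu_q^C$, and $1-\zeta_p$ is a unit of $\CO[1/p]$.

  Lemmas~\ref{lem:core} and~\ref{lem:lift} now give a generalized bent function of type $[m,q]$ for every sufficiently large even $m$.
  Each index $i$ accounts for a proportion $\theta/(s+2)$ of its coefficients, and these lie in $u_i\mu_q$.
  Taking $u_1=\dots=u_s=u$ with $s$ large and $\theta$ near $1$ proves (2).
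  For (1), let the list contain $S$, and add the function $xy$ in two new variables.
  Its coefficients take every value in $\mu_q$, so each $u_i$ itself occurs.

  For (3), let $f_0$ have type $[m_0,q]$ and put $w=\CU_{f_0}(0)\in T_q'$.
  If $S\subset T_q'$, then $\bar wS\subset T_q$.
  Apply (1) to $\bar wS$ and add $f_0$ in new variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
  If all prime divisors of $q$ are self-conjugate, then the elements of $T_q$ are algebraic integers whose conjugates have absolute value $1$.
  They are roots of unity by Kronecker's theorem.
  So are the elements of $T_q'$, whose squares lie in $T_q$.

  Otherwise some prime $\mathfrak l\mid q$ differs from $\bar{\mathfrak l}$.
  If $\pi$ generates a positive power of $\mathfrak l$, then $\pi/\bar\pi\in T_q$ has infinite order, so $T_q$ is dense.
  Finally, each cyclotomic number of absolute value $1$ lies in some $T_q$.
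  Theorem~\ref{thm:bent}(1) completes the proof.
\end{proof}

For Theorem~\ref{thm:hadamard} we use the known existence of Hadamard difference sets in the groups
\begin{equation}\label{eq:known}
  (\Z/2^k\Z)^2,\qquad(\Z/2\Z)^2\times(\Z/3^k\Z)^2,\qquad(\Z/2\Z)^2\times(\Z/\ell\Z)^4,
\end{equation}
for all $k\ge1$ and all odd primes $\ell$; see \cite{Davis}, \cite{ADJS} and \cite{Chen} respectively.
Every product of such groups has a bent function with values $\pm1$.
We identify functions with group ring elements, and write $*$ for the involution that inverts group elements.

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
  Choose a product $G_0$ of groups \eqref{eq:known} that has a character $\chi_0$ of order $N$.
  The algebra $\Q[G_0]$ is a product of cyclotomic fields, on each of which $*$ is complex conjugation.
  So there is $U_0\in\Q[G_0]$ with $U_0U_0^*=1$ and $\chi_0(U_0)=u$.
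  After adding factors to $G_0$, we have $|G_0|=4^jd^2$ with $d$ odd and $dU_0\in\Z[1/2][G_0]$.

  Choose $k\ge2$ with $2^k>d+1$.
  No prime $\ell\mid d$ is self-conjugate modulo $2^k$.
  Indeed, $\ell^i\equiv-1\pmod{2^k}$ forces $i$ to be odd, and then $\ell\equiv-1\pmod{2^k}$.
  Replace $G_0$ by its $h$-th power, where $h$ is the class number of $\Q(\zeta_{2^k})$.
  This replaces $d$ by $d^h$, so now $(d)=(\pi)(\bar\pi)$ with $\pi$ and $\bar\pi$ coprime in $\Z[\zeta_{2^k}]$.

  Let $T=(\Z/2^k\Z)^2$, let $Z=2^{k-1}T$, and let $C=G_0\times T$.
  Put $\Pi=1-\frac14\sum_{z\in Z}z$.
  The characters of $T$ that are nontrivial on $Z$ have order $2^k$, so $\Pi\,\Z[1/2][T]$ is a product of copies of $\Z[\zeta_{2^k},1/2]$.
  Let $V_0\in\Pi\,\Q[T]$ have all its components equal to $\pi/\bar\pi$.
  Then $V_0V_0^*=\Pi$, and $dV_0$ and $dV_0^*$ generate the ideal $\Pi\,\Z[1/2][C]$ of $\Z[1/2][C]$.

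  Both $C$ and $C/Z$ are products of groups \eqref{eq:known}.
  Let $B:C\to\{\pm1\}$ be bent, and let $B':C\to\{\pm1\}$ be the pullback of a bent function on $C/Z$.
  Define two measures, with all choices uniform and independent.
  \begin{itemize}
    \item Under $\rho_0$, with probability $\frac14$ we take $\pm B'$. With probability $\frac34$ we take a function $C\to\{\pm1\}$ whose sum on every coset of $Z$ is zero.
    \item Under $\nu_0$ we take $\pm\frac12B'\pm\sqrt{|C|}\,gV$, where $g\in C$ and $V\in\{\Pi U_0,V_0,V_0^*\}$.
  \end{itemize}
  The transform of $\frac12B'$ has absolute value $1$ on the characters trivial on $Z$, and vanishes on the others.
  For $\sqrt{|C|}\,gV$ it is the other way round, since $VV^*=\Pi$.
  So $\nu_0$ is supported on flat functions.

  Both measures have span $\Z[1/2]B'\oplus\Pi\,\Z[1/2][C]$, where $p=2$.
  All the vectors are rational, so we may view second moments as matrices indexed by $C$.
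  A uniform zero-sum sign pattern on four points has correlation $-\frac13$ between distinct points.
  Hence the second moment of $\rho_0$ is $\frac14B'\otimes B'$ plus the matrix of multiplication by $\Pi$.
  The second moment of $\nu_0$ is the same, because $\sum_ggV\otimes gV$ is the matrix of $VV^*=\Pi$.

  Lemma~\ref{lem:core} gives a bent function $F:G\to\{\pm1\}$ on $G=\F_2^n\times C$.
  Its transform in the first variable takes one of the values $\pm(\frac12B'+\sqrt{|C|}\,\Pi U_0)$.
  Evaluate this at a character of $C$ that extends $\chi_0$ and is nontrivial on $Z$.
  We obtain a nontrivial character $\chi$ of $G$ with $\sum_xF(x)\chi(x)=\pm u\sqrt{|G|}$.
  Replacing $F$ by $-F$ if necessary, we may assume that the sign is negative.
  Then $\Delta=F^{-1}(-1)$ satisfies $\chi(\Delta)=u\sqrt{|G|}/2$.
\end{proof}

\end{document}
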